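\documentclass{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dimH}{\dim_{\mathcal H}}
\newcommand{\udim}{\overline{\dim}_{\mathcal M}}
\newcommand{\ldim}{\underline{\dim}_{\mathcal M}}

\begin{document}

\title{Intersections of regular sets and bounded densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eswarathasan, Iosevich and Taylor \cite{EIT} showed that if $A,B\subset\R^d$ are Ahlfors-David regular sets whose dimensions satisfy $s_A+s_B\ge d$, then typically
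$$\ldim(A\cap(x-TB))\le s_A+s_B-d.$$
Here $T$ is a random rotation or, under a further condition on $B$, a random dilation, and $x$ is drawn from a measure of large enough dimension.

We give a short proof of their theorems, by counting in $A\times B$ and showing that the single random vector $a+Tb-x$ has a bounded density. There is no mollification and no decomposition in space or frequency, and the conclusion holds for the upper Minkowski dimension. One exceptional set bound is stated in \cite{EIT} in a wider range than is proved there. We show by example that it can fail in the additional range, and we give the correction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The dimension theory of intersections of general sets goes back to Mattila (\cite{Mat84}, \cite{Mat85}, \cite{Mat87}; see \cite{Mat23} for a survey). Its basic upper bound is the following (\cite{M95}, Chapter 13).

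\begin{theorem}
If $A,B\subset\R^d$ are Borel sets and $\dimH(A\times B)\ge d$, then Lebesgue almost every $x$ satisfies
$$\dimH(A\cap(x-B))\le\dimH(A\times B)-d.$$
\end{theorem}

This says nothing about translates that lie in a given null set. For regular sets, Eswarathasan, Iosevich and Taylor \cite{EIT} bounded the mean covering number of the intersection. They also showed that if $B$ is rotated or dilated at random, then $x$ may be drawn from a fractal measure.

We know of no other proof of their theorems on rotations and dilations. The nearest later result that we know is due to D\k{a}browski (\cite{D24}, Theorem 1.3). It concerns the plane sections of a regular set that have too large an upper Minkowski dimension, and its proof uses traces of Sobolev functions.

The argument in \cite{EIT} measures the $\epsilon$-neighborhood of the intersection inside $A$. This leads to the Fourier transform of an $\epsilon$-thickening of $B$, which must be estimated uniformly in $\epsilon$. For rotations, space is cut into three regions, and one of them into dyadic shells. For dilations, there are three frequency ranges and further dyadic decompositions. (See Lemma 4.1 and Proposition 5.2 there. We use the numbering of the arXiv version.)

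Our aims are as follows.

\begin{itemize}
\item To remove these estimates. We count in $A\times B$, which bounds the mean covering number in terms of the mass that one fixed measure gives to a ball of radius $2\epsilon$. That measure has an integrable Fourier transform, so $\epsilon$ never enters the Fourier analysis.

\item To treat rotations and dilations by the same argument. Each needs just one displayed inequality of its own, \eqref{rotdecay} and \eqref{dildecay} respectively.

\item To replace the appendix of \cite{EIT}, on measurability and the passage from covering numbers to dimension, by a few lines which also give the upper Minkowski dimension.
\end{itemize}

The ingredients are not new. Intersections were viewed as fibers of a linear map on $A\times B$ in \cite{Mat84}. The count in Lemma \ref{count} is the standard packing argument for fibers, as in Shmerkin's Lemma 1.8 in \cite{S19}. The use of the decay of the spherical measure together with energy integrals is due to Falconer \cite{F85}. Lowering that decay rate until the resulting singularity is integrable is a device of Mattila \cite{Mat87}. The Cauchy-Schwarz step and the final use of Frostman's lemma are kept from \cite{EIT}. What we add is the arrangement that makes the decompositions unnecessary, and the correction in Proposition \ref{small}.

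The theorems are stated in Section \ref{main} and proved in Sections \ref{sectrans}--\ref{secdil}. The appendix concerns only the correction and is not used in those proofs.

\subsection{Notation} We fix some conventions and list the textbook facts that we use.

\begin{itemize}
\item We write $X\lesssim Y$ for $X\le CY$. The constant may depend on $d$, $A$, $B$ and the exponents, and in Theorem \ref{trans} on $s$ and $\psi$. It never depends on $\epsilon$, $x$, $T$, $\xi$ or $\mu$.

\item $D(x,r)$ is the open ball with center $x$ and radius $r$. The invariant probability measures on $S^{d-1}$ and $O(d)$ are $\sigma$ and $\theta$.

\item $N(E,\epsilon)$ is the least number of open $\epsilon$-balls that cover $E$. The Minkowski dimensions $\udim E$ and $\ldim E$ are the upper and lower limits of $\log N(E,\epsilon)/\log(1/\epsilon)$ as $\epsilon\to0$, and are $0$ for the empty set. By monotonicity they can be computed along $\epsilon=2^{-j}$.

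\item Throughout, $0<\epsilon\le1$. Some upper limit on $\epsilon$ is implicit in \cite{EIT}, since $N(E,\epsilon)\ge1$ for non-empty $E$. By monotonicity, its value affects only the constants.

\item For a finite measure $m$, put $\widehat m(\xi)=\int e^{-2\pi i\xi\cdot y}dm(y)$. By Fourier inversion, if $\widehat m\in L^1$ then $m$ has a density bounded by $\|\widehat m\|_1$. We also use (\cite{M15}, Chapter 3)
\begin{equation}\label{sphere}
|\widehat\sigma(\xi)|\lesssim(1+|\xi|)^{-\frac{d-1}{2}}.
\end{equation}

\item For $0<\alpha<d$, the energy of a compactly supported probability measure $\mu$ is
\begin{equation}\label{energy}
I^\alpha(\mu)=\iint|x-y|^{-\alpha}d\mu(x)d\mu(y)=c_{d,\alpha}\int|\widehat\mu(\xi)|^2|\xi|^{\alpha-d}d\xi
\end{equation}
(\cite{M15}, Theorem 3.10). The double integral diverges for $\alpha\ge d$, and we read $I^d(\mu)$ as $\int|\widehat\mu|^2$. By Frostman's lemma, a Borel set of Hausdorff dimension greater than $\alpha>0$ contains the support of such a $\mu$ with $I^\alpha(\mu)<\infty$ (\cite{M95}, Chapter 8).

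\item Let $m$ be a probability measure and $f\ge0$. If $m\{f<\delta\}\le C\delta^p$ for $0<\delta\le1$, then
\begin{equation}\label{moment}
\int f^{-k}dm=\int_0^\infty m\{f<u^{-1/k}\}\,du\le1+\frac{Ck}{p-k}\qquad(0<k<p).
\end{equation}
\end{itemize}

\section{Main results}\label{main}

\begin{definition}
Let $E\subset\R^d$ be a non-empty compact set, let $s_E=\dimH E$, and let $\mu_E$ be the restriction of $\mathcal H^{s_E}$ to $E$. The set $E$ is \emph{Ahlfors-David regular} if, for some $C$,
$$C^{-1}r^{s_E}\le\mu_E(D(y,r))\le Cr^{s_E}\qquad(y\in E,\ 0<r\le1).$$
\end{definition}

With a larger constant, the upper bound then holds for every $y\in\R^d$. We normalize $\mu_E$ to have mass one. From now on $d\ge2$, the sets $A,B\subset\R^d$ are compact and Ahlfors-David regular, and
$$\gamma:=s_A+s_B-d\ge0.$$

\subsection{Translations, rotations and dilations}

The three theorems below correspond to Theorems 2.2, 2.8 and 2.11 of \cite{EIT}, where the dimension bounds are stated for $\ldim$.

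\begin{theorem}\label{trans}
Let $s$ be a local $C^\infty$ diffeomorphism of $\R^d$. For every smooth compactly supported $\psi$,
\begin{equation}\label{transmean}
\int N(A\cap(s(x)-B),\epsilon)\,|\psi(x)|\,dx\lesssim\epsilon^{-\gamma}.
\end{equation}
Moreover, $\udim(A\cap(s(x)-B))\le\gamma$ for Lebesgue almost every $x$.
\end{theorem}

A random rotation allows singular measures in place of Lebesgue measure.

\begin{theorem}\label{rot}
Put $\kappa=\min\{\frac{d-1}{2},s_B\}$. Let $\mu$ be a compactly supported probability measure with $I^\alpha(\mu)<\infty$, where $0<\alpha\le d$ and $\alpha+s_A>2(d-\kappa)$. Then
\begin{equation}\label{rotmean}
\iint N(A\cap(x-gB),\epsilon)\,d\theta(g)d\mu(x)\lesssim\sqrt{I^\alpha(\mu)I^{2(d-\kappa)-\alpha}(\mu_A)}\;\epsilon^{-\gamma},
\end{equation}
and $\udim(A\cap(x-gB))\le\gamma$ for $\mu\times\theta$ almost every $(x,g)$. Furthermore, the set
$$\E_{\rm rot}=\big\{x:\ \theta\{g:\udim(A\cap(x-gB))>\gamma\}>0\big\}$$
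satisfies
\begin{equation}\label{rotexc}
\dimH\E_{\rm rot}\le2(d-\kappa)-s_A.
\end{equation}
In particular, $\dimH\E_{\rm rot}\le d+1-s_A$ if $s_B\ge\frac{d-1}{2}$.
\end{theorem}

\begin{remark}
The exceptional set in \cite{EIT} is
$$\Big\{x:\int\ldim(A\cap(x-gB))\,d\theta(g)>\gamma\Big\},$$
which is contained in $\E_{\rm rot}$. The bound $d+1-s_A$ is asserted there for every $s_B$. Its proof applies the almost everywhere statement with any $\alpha>d+1-s_A$, which is permitted only if $s_B\ge\frac{d-1}{2}$. We do not prove the unrestricted assertion, because it is false. The next proposition shows this, and shows that only points of $A$ can cause the failure.
\end{remark}

\begin{proposition}\label{small}
{\rm(a)} For every $s_B$ we have $\dimH(\E_{\rm rot}\setminus A)\le d+1-s_A$. If $0\notin B$, then $\dimH\E_{\rm rot}\le d+1-s_A$.

{\rm(b)} There are compact Ahlfors-David regular sets $A,B\subset\R^5$ with $s_A=4$ and $s_B=1$, and a set $K$ with $\dimH K\ge\frac83>d+1-s_A$, such that
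$$\ldim(A\cap(x-gB))\ge\tfrac1{110}>\gamma\qquad\text{for all }x\in K,\ g\in O(5).$$
\end{proposition}

For dilations, $B$ must not concentrate near a hyperplane through the origin.

\begin{definition}
Let $0<h<s_B$. The set $B$ satisfies the \emph{hyperplane size condition of order $h$} if, uniformly in $\omega\in S^{d-1}$ and $\delta>0$,
\begin{equation}\label{hyper}
\mu_B\{b:|b\cdot\omega|<\delta\}\lesssim\delta^{s_B-h}.
\end{equation}
\end{definition}

\begin{theorem}\label{dil}
Assume \eqref{hyper} and put $\kappa=s_B-h$. Let $\mu$ be a compactly supported probability measure with $I^\alpha(\mu)<\infty$, where $0<\alpha\le d$ and $\alpha+s_A>2(d-\kappa)$. Then
$$\int\!\!\int_1^2N(A\cap(x-tB),\epsilon)\,dt\,d\mu(x)\lesssim\sqrt{I^\alpha(\mu)}\;\epsilon^{-\gamma},$$
and $\udim(A\cap(x-tB))\le\gamma$ for $\mu\times\mathcal L^1$ almost every $(x,t)\in\R^d\times[1,2]$. Furthermore,
$$\dimH\big\{x:\ \mathcal L^1\{t\in[1,2]:\udim(A\cap(x-tB))>\gamma\}>0\big\}\le2(d-\kappa)-s_A.$$
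In particular, the same bound holds for $\{x:\int_1^2\ldim(A\cap(x-tB))\,dt>\gamma\}$.
\end{theorem}

\begin{remark}
In \eqref{hyper}, $\mu_B$ is the Hausdorff measure on $B$, as in the notation section and the proof of \cite{EIT}. An arbitrary measure on $B$ would not do. In $\R^3$, let $B=S^2\cup([-1,1]^2\times\{0\})$, and let $A$ be the product of $[0,1]^2$ with the middle-thirds Cantor set. The measure $\sigma$ on $S^2$ satisfies \eqref{hyper} with $h=1$. But $A\cap(x-tB)$ contains a square for all $x\in A$ and $t\in[1,2]$, although $\gamma<2$ and $\dimH A>4-s_A$.
\end{remark}

\section{Proof of Theorem \ref{trans}}\label{sectrans}

For $x\in\R^d$ and a $d\times d$ matrix $T$ of operator norm at most $2$, write
$$N(x,T,\epsilon)=N(A\cap(x-TB),\epsilon).$$
The following lemma contains all the geometry that we need. It is proved at the end of the section.

\begin{lemma}\label{count}
The function $(x,T)\mapsto N(x,T,\epsilon)$ is Borel, and
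\begin{equation}\label{countineq}
\epsilon^{s_A+s_B}N(x,T,\epsilon)\lesssim(\mu_A\times\mu_B)\{(a,b):|a+Tb-x|<2\epsilon\}.
\end{equation}
\end{lemma}

Cover the support of $\psi$ by finitely many balls on which $s$ is bi-Lipschitz. Within each ball, the preimage under $s$ of any ball of radius $2\epsilon$ has diameter $\lesssim\epsilon$. By \eqref{countineq} and Fubini's theorem,
$$\epsilon^{s_A+s_B}\int N(s(x),\mathrm{Id},\epsilon)|\psi(x)|\,dx\lesssim\iint\int_{|s(x)-a-b|<2\epsilon}|\psi(x)|\,dx\,d\mu_A(a)d\mu_B(b)\lesssim\epsilon^d.$$
This is \eqref{transmean}. To pass to dimension, put
$$S(x,T)=\sum_{j\ge1}j^{-2}\,2^{-j\gamma}N(x,T,2^{-j}).$$
Since $N(x,T,2^{-j})\le j^22^{j\gamma}S(x,T)$,
\begin{equation}\label{series}
S(x,T)<\infty\quad\Longrightarrow\quad\udim(A\cap(x-TB))\le\gamma.
\end{equation}
By \eqref{transmean}, $S(s(x),\mathrm{Id})$ is locally integrable, hence finite almost everywhere. This proves the theorem.

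\subsection{Proof of Lemma \ref{count}}

Choose a maximal set of points $a_1,\dots,a_n\in A\cap(x-TB)$ at mutual distances at least $\epsilon$. By maximality, $N(x,T,\epsilon)\le n$. Choose $b_i\in B$ with $a_i+Tb_i=x$. The sets
$$D(a_i,\epsilon/2)\times D(b_i,\epsilon/2)$$
are disjoint, and each has $\mu_A\times\mu_B$ measure $\gtrsim\epsilon^{s_A+s_B}$. On the $i$th set,
$$|a+Tb-x|\le|a-a_i|+2|b-b_i|<2\epsilon.$$
This proves \eqref{countineq}.

Now let $U$ be a union of $n\ge0$ open $\epsilon$-balls. The inclusion $A\cap(x-TB)\subset U$ says that $a+Tb-x$ does not vanish on the compact set $(A\setminus U)\times B$. This condition is open in $(x,T)$. Taking the union over $U$, we see that $\{(x,T):N(x,T,\epsilon)\le n\}$ is open. \qed

\section{Proof of Theorem \ref{rot}}\label{secrot}

Let $\tau$ be a Borel probability measure on the matrices of norm at most $2$, and put
$$\Phi(\xi)=\iint e^{-2\pi i\xi\cdot Tb}\,d\tau(T)d\mu_B(b).$$
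The next lemma, proved below, reduces both remaining theorems to the decay of $\Phi$.

\begin{lemma}\label{density}
Let $0\le\kappa\le d/2$, and suppose that $|\Phi(\xi)|\lesssim|\xi|^{-k}$ for each $0<k<\kappa$.

{\rm(i)} If $0<\alpha\le d$ and $\alpha+s_A>2(d-\kappa)$, then for every compactly supported probability measure $\mu$ with $I^\alpha(\mu)<\infty$,
$$\iint N(x,T,\epsilon)\,d\tau(T)d\mu(x)\lesssim\sqrt{I^\alpha(\mu)}\;\epsilon^{-\gamma}.$$

{\rm(ii)} For such $\mu$, we have $\udim(A\cap(x-TB))\le\gamma$ for $\mu\times\tau$ almost every $(x,T)$.

{\rm(iii)} The set $\E=\{x:\tau\{T:\udim(A\cap(x-TB))>\gamma\}>0\}$ has Hausdorff dimension at most $2(d-\kappa)-s_A$.
\end{lemma}

Take $\tau=\theta$ and $0<k<\kappa=\min\{\frac{d-1}2,s_B\}$. For fixed $b$, the vector $gb$ is uniformly distributed on the sphere of radius $|b|$. Therefore
\begin{equation}\label{rotdecay}
|\Phi(\xi)|\le\int\big|\widehat\sigma(|b|\xi)\big|\,d\mu_B(b)\lesssim|\xi|^{-k}\int|b|^{-k}d\mu_B(b)\lesssim|\xi|^{-k}.
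\end{equation}
The second step uses \eqref{sphere} and $k<\frac{d-1}2$. The third uses \eqref{moment} and $k<s_B$.

Lemma \ref{density} now gives every assertion of the theorem. The additional factor $I^{2(d-\kappa)-\alpha}(\mu_A)$ in \eqref{rotmean} is a positive number depending only on $A$ and the exponents, so inserting it changes only the constant.

\subsection{Proof of Lemma \ref{density}}

(i) Since $\alpha,s_A\le d$, the hypothesis forces $\kappa>0$. Choose $0<k<\kappa$ so close to $\kappa$ that
$$\beta:=2(d-k)-\alpha<s_A.$$
Then $\beta>0$, because $k<d/2$. Also $I^\beta(\mu_A)\lesssim1$, by \eqref{moment} applied to $f(y)=|y-a|$ for each $a\in A$.

Let $m$ be the distribution of $a+Tb-x$, where $a,b,T,x$ are independent with distributions $\mu_A,\mu_B,\tau,\mu$. By independence, $\widehat m=\widehat{\mu_A}\,\Phi\,\overline{\widehat\mu}$. Since $-k=\frac{\alpha-d}2+\frac{\beta-d}2$, the Cauchy-Schwarz inequality and \eqref{energy} give
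$$\|\widehat m\|_1\lesssim\int|\widehat\mu(\xi)|\,|\widehat{\mu_A}(\xi)|\,|\xi|^{-k}d\xi\lesssim\sqrt{I^\alpha(\mu)I^\beta(\mu_A)}\lesssim\sqrt{I^\alpha(\mu)}.$$
So $m$ has a density $\lesssim\sqrt{I^\alpha(\mu)}$. Integrating \eqref{countineq}, we obtain
$$\epsilon^{s_A+s_B}\iint N(x,T,\epsilon)\,d\tau(T)d\mu(x)\lesssim m(D(0,2\epsilon))\lesssim\sqrt{I^\alpha(\mu)}\;\epsilon^d.$$

(ii) By (i), the function $S$ is $\mu\times\tau$ integrable. Apply \eqref{series}.

(iii) The function $(x,T)\mapsto\udim(A\cap(x-TB))$ is Borel by Lemma \ref{count}, so $\E$ is Borel by Fubini's theorem. If the bound fails, choose $\alpha$ with
$$0\le2(d-\kappa)-s_A<\alpha<\dimH\E.$$
Frostman's lemma gives a compactly supported probability measure $\mu$ with $I^\alpha(\mu)<\infty$ and $\mu(\E)=1$. But $\mu(\E)=0$ by (ii). \qed

\section{Proof of Theorem \ref{dil}}\label{secdil}

First, $\kappa=s_B-h$ is at most $1$, and hence at most $d/2$. Indeed, $B$ is bounded, so $\sigma\{\omega:|b\cdot\omega|<\delta\}\gtrsim\delta$ uniformly in $b\in B$ and $0<\delta\le1$. Averaging \eqref{hyper} over $\omega$ then gives $\delta\lesssim\delta^\kappa$.

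Let $\tau$ be the distribution of $t\,\mathrm{Id}$ with $t$ uniform in $[1,2]$, and let $0<k<\kappa$. For real $u$ we have $|\int_1^2e^{-2\pi itu}dt|\le\min\{1,|u|^{-1}\}\le|u|^{-k}$. Writing $\xi=|\xi|\omega$, we get
\begin{equation}\label{dildecay}
|\Phi(\xi)|\le|\xi|^{-k}\int|b\cdot\omega|^{-k}d\mu_B(b)\lesssim|\xi|^{-k},
\end{equation}
by \eqref{hyper} and \eqref{moment}. The theorem now follows from Lemma \ref{density}. \qed

\section{Appendix}

\subsection{Proof of Proposition \ref{small}(a)}

The proofs of Lemmas \ref{count} and \ref{density} use only two properties of $B$ and $\mu_B$: the set is compact, and the measure is finite with $\mu_B(D(b,r))\gtrsim r^{s_B}$ for $b\in B$ and $0<r\le1$. For $0<\delta\le1$, both properties hold, with the same exponent, for the set $B_\delta=\{b\in B:|b|\ge\delta\}$ and the restriction of $\mu_B$ to $\{|b|\ge\delta/2\}$.

For this restricted measure, $|b|^{-k}$ is bounded. So \eqref{rotdecay} holds for all $0<k<\frac{d-1}2$, with a constant depending on $\delta$. By Lemma \ref{density}, the set
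$$\E_\delta=\big\{x:\theta\{g:\udim(A\cap(x-gB_\delta))>\gamma\}>0\big\}$$
has Hausdorff dimension at most $d+1-s_A$.

If $\operatorname{dist}(x,A)\ge\delta$, then $A\cap(x-gB)=A\cap(x-gB_\delta)$ for every $g$. Hence $\E_{\rm rot}\setminus A\subset\bigcup_n\E_{1/n}$. If $0\notin B$, then $B=B_\delta$ for small $\delta$, and $\E_{\rm rot}=\E_\delta$. \qed

\subsection{Proof of Proposition \ref{small}(b)}

The set $B$ will consist of circles about the origin. Around each point of $K$, the set $A$ will contain small corrugated spheres, which these circles must cross many times. Constants in this subsection are absolute.

\medskip

\emph{The set $B$.} Let $\Gamma\subset\R^5$ be a unit circle centered at $0$, and let $B=\{0\}\cup\bigcup_{n\ge0}2^{-n}\Gamma$. Consider a ball of radius $R\le1$ centered in $B$. The circles of radius at most $4R$ have total length $\lesssim R$, and the ball meets at most one larger circle. If the center lies on a circle of radius at least $R/4$, the ball contains an arc of length $\gtrsim R$. Otherwise it contains a whole circle of radius at least $R/4$. So $B$ is regular with $s_B=1$.

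\medskip

\emph{The set $K$.} For $j\ge2$ put
$$r_j=2^{-10^j},\qquad\delta_j=r_j^{11/10}=2^{-11\cdot10^{j-1}}.$$
Let $F$ be the set of sums $\sum_{n\ge1}e_n2^{-n}$ with $e_n\in\{0,1\}$, where $e_n=0$ whenever $10^j<n\le11\cdot10^{j-1}$ for some $j\ge2$. Put $K=F^3\times\{0\}^2$.

At most $n/9$ of the first $n$ digits are prescribed. Choosing the others by fair coin tosses gives a measure on $F$ for which dyadic intervals of length $2^{-n}$ have mass at most $2^{-8n/9}$. The mass distribution principle, applied to the threefold product of this measure, gives $\dimH K\ge8/3$.

Truncating all coordinates after $10^j$ digits gives a finite set $K_j\subset K\cap(r_j\Z^3\times\{0\}^2)$. Because of the block of zeros that follows, every point of $K$ is within $2\delta_j$ of $K_j$.

\medskip

\emph{The set $A$.} For $c\in K_j$, consider the closed cubes of the grid $\delta_j\Z^5$ that meet the shell
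$$\Sigma_{j,c}=\big\{y:\big||y-c|-r_j\big|\le2\delta_j\big\}.$$
Let $G_{j,c}\subset D(c,2r_j)$ be the union of their boundaries. Put
$$P=[0,1]^4\times\{0\},\qquad A=P\cup\bigcup_{j\ge2}\bigcup_{c\in K_j}G_{j,c}.$$
The set $A$ is compact, since $K_j\subset P$ and $r_j\to0$. We claim that
\begin{equation}\label{piece}
R^4\lesssim\mathcal H^4(G_{j,c}\cap D(y,R))\lesssim R^4\qquad(y\in G_{j,c},\ 0<R\le4r_j).
\end{equation}
For $R\le20\delta_j$, the ball meets boundedly many faces, and one of them contains $y$. For larger $R$, note that the cubes cover $\Sigma_{j,c}$ and lie within $5\delta_j$ of the sphere of radius $r_j$ about $c$. Comparing volumes, the ball meets $\lesssim(R/\delta_j)^4$ of the cubes and contains $\gtrsim(R/\delta_j)^4$ of them. This proves \eqref{piece}.

The lower regularity bound for $A$ is clear at points of $P$. At $y\in G_{j,c}$ it follows from \eqref{piece} if $R\le4r_j$, and from $D(y,R)\supset P\cap D(c,R/2)$ if $4r_j<R\le1$.

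For the upper bound, fix a ball of radius $R\le1$. The set $P$ contributes $\lesssim R^4$. There are three kinds of index $j$.
\begin{itemize}
\item The grids with $\delta_j\ge R$ are nested. So all the corresponding $G_{j,c}$ lie in the hyperplanes of the finest of these grids, and together they contribute $\lesssim R^4$.
\item At most one $j$ has $\delta_j<R\le r_j$. For this $j$, boundedly many $G_{j,c}$ meet the ball, and each contributes $\lesssim R^4$ by \eqref{piece}.
\item If $r_j<R$, then $\lesssim(R/r_j)^3$ of the $G_{j,c}$ meet the ball, and each has measure $\lesssim r_j^4$. The total is $\lesssim R^3\sum_{r_j<R}r_j\lesssim R^4$.
\end{itemize}
So $A$ is regular with $s_A=4$. Thus $\gamma=0$ and $d+1-s_A=2$.

\medskip

\emph{The intersections.} Fix $x\in K$, $g\in O(5)$ and $j\ge2$, and choose $c\in K_j$ with $|x-c|\le2\delta_j$. The circle $x-g(r_j\Gamma)$ lies both in $x-gB$ and in $\Sigma_{j,c}$. An arc of this circle of diameter $3\delta_j$ meets one of the chosen cubes and is too large to fit inside it. It therefore meets the boundary of that cube, which lies in $A$.

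The circle contains $\gtrsim r_j/\delta_j=\delta_j^{-1/11}$ such arcs at mutual distances at least $2\delta_j$. Since $\delta_{j+1}=\delta_j^{10}$, for $\delta_{j+1}\le\epsilon\le\delta_j$ we obtain
$$N(x,g,\epsilon)\ge N(x,g,\delta_j)\gtrsim\delta_j^{-1/11}=\delta_{j+1}^{-1/110}\ge\epsilon^{-1/110}.$$
These ranges cover all small $\epsilon$, so $\ldim(A\cap(x-gB))\ge1/110$. \qed

\begin{thebibliography}{10}

\bibitem{D24} D. D\k{a}browski, {\it Visible parts and slices of Ahlfors regular sets}, Discrete Analysis (2024), Paper No. 17.

\bibitem{EIT} S. Eswarathasan, A. Iosevich and K. Taylor, {\it Intersections of sets and Fourier analysis}, J. Anal. Math. \textbf{128} (2016), 159--178; arXiv:1304.6774.

\bibitem{F85} K. J. Falconer, {\it On the Hausdorff dimensions of distance sets}, Mathematika \textbf{32} (1985), 206--212.

\bibitem{Mat84} P. Mattila, {\it Hausdorff dimension and capacities of intersections of sets in $n$-space}, Acta Math. \textbf{152} (1984), 77--105.

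\bibitem{Mat85} P. Mattila, {\it On the Hausdorff dimension and capacities of intersections}, Mathematika \textbf{32} (1985), 213--217.

\bibitem{Mat87} P. Mattila, {\it Spherical averages of Fourier transforms of measures with finite energy; dimensions of intersections and distance sets}, Mathematika \textbf{34} (1987), 207--228.

\bibitem{M95} P. Mattila, {\it Geometry of sets and measures in Euclidean spaces}, Cambridge Studies in Advanced Mathematics \textbf{44}, Cambridge University Press (1995).

\bibitem{M15} P. Mattila, {\it Fourier analysis and Hausdorff dimension}, Cambridge Studies in Advanced Mathematics \textbf{150}, Cambridge University Press (2015).

\bibitem{Mat23} P. Mattila, {\it A survey on the Hausdorff dimension of intersections}, arXiv:2301.13478 (2023).

\bibitem{S19} P. Shmerkin, {\it On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions}, Ann. of Math. (2) \textbf{189} (2019), 319--391.

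\end{thebibliography}

\end{document}
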